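\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{\bf A Short Proof of the Symplectic Sum Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

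\begin{abstract}
The symplectic sum formula of Ionel and Parker computes the Gromov--Witten invariants of $X\#_VY$ from the relative invariants of $(X,V)$ and $(Y,V)$. We prove it for all closed symplectic manifolds, with its rim tori refinement, by working with ordinary stable maps and dividing out the leading term $z^s$ at each point of contact with $V$. We also show that the $S$-matrix in the formula is the identity.
\end{abstract}

\bigskip

Gromov--Witten invariants count pseudo-holomorphic curves, and one of the few general ways to compute them is to break the target in two. Suppose that $X$ and $Y$ contain the same codimension two symplectic submanifold $V$, with dual normal bundles. Then $Z_0=X\cup_VY$ can be smoothed to a family $Z_\la$, given near $V$ by $xy=\la$, whose members are copies of the symplectic sum $Z$. Ionel and Parker \cite{IP2} expressed the invariants of $Z$ through those of $(X,V)$ and $(Y,V)$ by letting $\la\to0$. To prove such a formula one must decide which curves in $Z_0$ are limits of curves in $Z_\la$, and how many times each one occurs.

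The first question is hard because components of the limit can sink into $V$, where they move in families of too large a dimension. The usual remedy is to rescale the target repeatedly and build a new compactification with many levels. We use only one fact about such a component: its normal bundle has a meromorphic section with zeros and poles only at special points. This follows from Stokes' theorem and Bloch's theorem on the disk. A dimension count then shows that each component in $V$, and each node off $V$, costs one complex dimension. These curves are therefore never counted and never have to be glued.

The second question is hard because the curves that remain are tangent to $V$, and the linearized equation degenerates as $\la\to0$. This is cured by a change of variables. At a node with contact order $s$ we describe maps from the annulus $zw=\tau$ by
\[
x=z^se^{h},\qquad y=a\,w^se^{-h},\qquad\text{so that}\qquad \la=a\tau^s .
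\]
In terms of $h$ and the coordinates along $V$ the target does not degenerate at all, and one is smoothing an ordinary node. The inverse function theorem gives one solution for each root $\tau$. This accounts for the multiplicities in the formula.

It remains to achieve transversality. We do so with multivalued perturbations, which need only be smooth on each stratum separately. The same construction defines the absolute and the relative invariants. As in \cite{IP2}, write $TW$ for the invariant that counts possibly disconnected curves, $*$ for the convolution that matches curves along $V$, and $\pi:Z\to Z_0$ for the collapsing map.

\bigskip
\noindent{\bf Symplectic Sum Theorem.} {\em Let $(Z,U\cup W)$ be the sum along $V$ of closed symplectic manifolds $(X,U\sqcup V)$ and $(Y,V\sqcup W)$. Then
\begin{equation}\label{main}
\pi_*TW_Z^{U,W}\ =\ TW_X^{U,V}*TW_Y^{V,W},
\end{equation}
and the $S$-matrix $S_V$ is the identity. In particular, if a constraint $\alpha$ on $Z$ separates as $(\alpha_X,\alpha_Y)$, then}
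\begin{equation}\label{main2}
TW_Z^{U,W}(\alpha)\ =\ \big(TW_X^{U,V}*S_V*TW_Y^{V,W}\big)(\alpha_X,\alpha_Y).
\end{equation}

Formula (\ref{main2}) is the main theorem of \cite{IP2}, including the relative form that can be iterated (Theorems 12.3 and 12.4 there; we use the numbering of the October 2000 version). It keeps track of the complex structure of the domain and distinguishes classes that differ by rim tori. No positivity is assumed. Remark \ref{agree} relates our definition of the invariants to that of Ionel and Parker; we make no comparison with other constructions of virtual classes. No result about relative invariants and no gluing theorem is quoted. The tools are Gromov compactness, the deformation theory of stable curves, linear elliptic theory and standard transversality arguments.

\medskip

The proof in \cite{IP2} rests on weighted norms, a delicate eigenvalue estimate and an inclusion--exclusion over many necks; see \cite{FZ1} for a critique and \cite{IP3} for corrections. Li and Ruan \cite{LR} stretch the neck instead. That approach, developed further in \cite{FZ1}, needs exponential decay estimates and multi-level curves, and in general the gluing of such curves. B.~Parker \cite{P} proves a more general formula within his theory of exploded manifolds. The algebraic proofs \cite{L,AF,KLR} apply to projective degenerations. None of this machinery is used below.

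Many of the ingredients have earlier sources. Sections on the components in $V$ first appear in \cite{IP1}. The closest work is that of Farajzadeh-Tehrani, who studies limits without expanding the target \cite{FT1,FT3} and uses perturbations with values in the log tangent bundle to define relative invariants of semi-positive pairs \cite{FT2}; those papers leave gluing for later. Xu \cite{X} has also suggested staying within the ordinary space of stable maps. Our change of variables is the coordinate form of the cylindrical and exploded pictures of \cite{LR,P}. The multivalued perturbations follow \cite{FO,LT}, and uniform estimates on annuli like Lemma \ref{neck} go back to \cite{IS,Si}. Tehrani and Zinger \cite{FZ1} observed that the $S$-matrix acts trivially. What we add is the direct proof of Lemma \ref{bloch}, the gluing argument of Section 5, and an arrangement of the proof in which these two suffice.

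\bigskip
\noindent{\bf\Large Contents}
\medskip

\noindent
\begin{minipage}[t]{2.6in}\small
1. Symplectic Sums and Log Maps\\
2. Perturbations\\
3. Limits\\
4. GW and TW Invariants
\end{minipage}
\begin{minipage}[t]{3in}\small
5. Gluing\\
6. Convolutions and the Sum Formula\\
7. The $S$-matrix
\end{minipage}

\section{Symplectic Sums and Log Maps}

This section describes the family $Z_\la$, the bundle in which we write the Cauchy--Riemann equation, and the maps to be counted. A {\em divisor} in a closed symplectic $2m$-manifold is a closed symplectic submanifold of codimension two, possibly empty or disconnected. Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

By the symplectic neighborhood theorem, a divisor $V\subset X$ has a neighborhood which is the $\ep$-disk bundle of a hermitian line bundle $L\to V$ with connection. Writing its points as $(v,x)$, we have
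\[
\omega=\omega_V+\tfrac12\,d(|x|^2\theta_x),\qquad\text{where}\qquad \nabla x/x=d\log|x|+i\theta_x .
\]
An $\omega$-tame almost complex structure is {\em split} if on such a neighborhood it is $J_V\oplus i$ with respect to the connection. Split structures exist, and by the parametrized neighborhood theorem any two are joined by a path of split structures. We use no others.

Now let $(X,U\sqcup V)$ and $(Y,V\sqcup W)$ be given, with the normal bundles of $V$ identified with $L$ and $L^*$, and use the same $J_V$ on both sides. For a small disk $D\subset\C$, form $\cZ$ by gluing
\[
\{(v,x,y)\in L\oplus L^*:\ |x|,|y|<\ep,\ xy\in D\}
\]
to $(X\setminus\{|x|\le\ep/2\})\times D$ by $(v,x,y)\mapsto(v,x,xy)$, and in the same way to $(Y\setminus\{|y|\le\ep/2\})\times D$. The gluing maps carry $J_V\oplus i\oplus i$ to the product structures. Hence $\cZ$ has an almost complex structure $J$ and a holomorphic function $\la$, equal to $xy$ near $V$, with fibers $Z_\la$. Put $\chi_x=\chi(2|x|/\ep)$ and $\chi_y=\chi(2|y|/\ep)$. The closed form
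\[
\omega_V+\tfrac12\,d\big(\chi_y|x|^2\theta_x+\chi_x|y|^2\theta_y\big)+\la^*\omega_\C
\]
extends by the product forms. It tames $J$ along $Z_0=X\cup_VY$, and so everywhere once $D$ is small. On the neck of $Z_\la$ it is $\omega_V+d(t\theta_x)$, where $t=\frac12(\chi_y|x|^2-\chi_x|y|^2)$ increases with $|x|$. Thus for $\la>0$ the fiber $Z_\la$ is the symplectic sum \cite{G}. The space $\cZ$ retracts onto $Z_0$, and the retraction restricts to $\pi$.

Below, $M$ denotes either $\cZ$ or a closed manifold with a divisor. Its {\em special locus} $S$ is $V\cup((U\cup W)\times D)$ in the first case and the divisor in the second. The {\em log tangent bundle} $T\to M$ is a complex bundle of rank $m$ with a map to $TM$. Off $S$ it is $\ker d\la$ in the first case and $TM$ in the second. Near $V\subset\cZ$ it is $TV\oplus\C$, where $TV$ maps to the horizontal space and $1$ maps to $x\partial_x-y\partial_y$. Near a divisor it is defined in the same way with $x\partial_x$.

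If $f=(v,x,y)$ satisfies $\dbar f=\nu$ for a $(0,1)$-form $\nu=(\nu^V,\nu^\C)$ with values in $f^*T$, then
\begin{equation}\label{split}
\dbar v=\nu^V,\qquad \nabla^{0,1}x=\nu^\C x,\qquad \nabla^{0,1}y=-\nu^\C y .
\end{equation}
So $x$ and $y$ are holomorphic sections of dual holomorphic line bundles on the domain.

\begin{defn}\label{logmap}
Let $C$ be a smooth closed connected curve with finitely many special points. A {\em log map} on $C$ is one of the following.
\begin{itemize}
\item[(a)] A smooth map to $X$, $Y$ or $Z_\la$ ($\la\ne0$) which meets $S$ only at special points. Where it does, its normal coordinate has the local form $z^se^h$ with $s>0$ and $h$ smooth.
\item[(b)] A smooth map $v$ to $V$, $U$ or $W$, together with a nowhere zero section $x$ of the pulled back normal bundle $L$ off the special points. At each special point $x$ has the form $z^se^h$ with $s\in\mathbb Z$.
\end{itemize}
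A log map on a nodal curve is a continuous map into one fiber with such a structure on each component, the special points being the nodes and marked points. No relation is imposed between the sections on different components.
\end{defn}

Since $\dbar z^s=0$, the expression $\dbar f=(\dbar v,(\nabla x/x)^{0,1})$ is a smooth form with values in $f^*T$, even at the special points. Using $(v,h)$ as coordinates there, the log maps of class $W^{l,p}$, $p>2$, with given exponents form a Banach manifold modeled on the sections of $f^*T$. The linearization of $\dbar$ is a real Cauchy--Riemann operator on $f^*T$. On a smooth curve of genus $g$ its index is $2\langle c_1(T),f\rangle+2m(1-g)$, for both kinds of log map.

We count maps of two sorts, each described by a {\em graph} $G$. A graph with {\em one vertex} specifies a manifold with a divisor, a genus, an area, some labeled marked points, and some labeled contact points with multiplicities. A map of type $G$ is a log map of kind (a) with these data. A {\em bipartite} graph is a connected graph whose vertices are of this sort, with target $X$ or $Y$. Its edges, numbered $1,\dots,\ell$ with $\ell\ge0$, pair off all the contact points with $V$. The $i$th edge joins a point on the $X$ side to a point on the $Y$ side of the same multiplicity $s_i$. A map of type $G$ then consists of a map for each vertex, such that paired points have the same image. We regard it as a map from a nodal curve to $Z_0$, and put $|s|=s_1\cdots s_\ell$.

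\section{Perturbations}

To perturb the equation on unstable components we mark extra points on them, and we average over the choices this involves. The divisors play no part in this section, except that the perturbations take values in $T$.

A continuous map from a marked nodal curve is {\em stable} if it has positive symplectic area on each unstable component. We write $f_k\to f$ if the domains can be identified with fibers $C_{b_k}\to C_b$ of a holomorphic family so that the maps converge uniformly, and in $C^1$ away from the nodes of $C_b$. We use Gromov's theorem in this form \cite{IS,FO}: given tame structures $J_k\to J$, any sequence of stable $J_k$-holomorphic maps of fixed genus and bounded area, with images in a compact set, has a subsequence converging to a stable $J$-holomorphic map, smoothly away from the nodes. When $M=\cZ$ we keep $\la$ in a smaller closed disk. Embed $M$ in a Euclidean space, and fix $\delta_0$ so that maps at distance at most $2\delta_0$ are homotopic.

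\medskip\noindent{\bf Charts.}
Let $\Mbar$ be the compact space of stable $J$-holomorphic maps to $M$ with given genus, area and number of marked points, and let $f_0:C_0\to M$ be one of them. Choose a finite union $H\subset M$ of small closed codimension two disks so that $f_0$ avoids $\partial H$ and meets $H$ transversally at non-special points $q_i$ which stabilize $C_0$. Disks through three generic points on the image of each non-constant component will do. Let $\Gamma$ be the finite group of automorphisms of the marked curve $C_0$ which permute the $q_i$. Let $\cC$ be a Kuranishi family of $(C_0,q_i)$ over a ball, with fibers $C_b$. Its total space is smooth and K\"ahler, it is a universal deformation of each fiber, and the isomorphisms between fibers are exactly those given by $\Gamma$ \cite[Ch.~XI]{ACG}.

A smooth map $f$ is {\em framable} if it avoids $\partial H$, meets $H$ transversally at non-special points, and its domain with the unordered set $f^{-1}(H)$ is isomorphic to some $C_b$. There are then $|\Gamma|$ such isomorphisms $\phi$, the {\em frames} of $f$. Maps near a framable map are framable, and by the universal property their frames depend holomorphically on the domain and on the points $f^{-1}(H)$.

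Extend $f_0$ to a smooth map $F:\cC\to M$. It is stable on every fiber, because an unstable component of $C_b$ degenerates to a part of $C_0$ containing an unstable component. Choose a $2$-form $\psi$ on $\cC$ which is non-negative on the fibers, zero near the nodes, and positive near the $q_i$ and somewhere on each component of $C_0$. For a framed map let $\rho$ be the largest of $|b|$, the uniform distance from $f\phi^{-1}$ to $F|_{C_b}$, and their $C^1$ distance on the support of $\psi$. Also put
\[
e=|b|^2+\int_{C_b}|f\phi^{-1}-F|^2\,\psi .
\]
Fix $\delta\le\delta_0$ so small that any smooth map on $C_b$ with $\rho\le\delta$ which takes the $q_i$ into $H$ is framed by the identity. The framed $J$-holomorphic maps with $\delta/2\le\rho\le\delta$ form a compact set, since there is no room for a bubble. On this set $e>0$ by unique continuation, so $e>\delta'$ for some $\delta'>0$. Define
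\begin{equation}\label{beta}
\beta(f)=\sum_{\text{frames }\phi}\chi(\rho/\delta)\,\chi(e/\delta'),
\end{equation}
with $\beta(f)=0$ if $f$ is not framable. These data constitute a {\em chart}. Since $\beta(f_0)>0$, finitely many of the sets $\{\beta>0\}$ cover $\Mbar$.

\medskip\noindent{\bf The equation.}
A {\em system} for a graph $G$ is a finite set of charts, indexed by $\kappa$. Each is a chart either for the whole curve or for the piece belonging to one vertex, with contact points treated as marked points. We require that the charts of the first sort cover their space $\Mbar$, or that those of the second sort do so for every vertex. A chart may use either the target or $\cZ$ as $M$. Choose a small $(0,1)$-form $\nu_\kappa$ along $\cC_\kappa$ on $\cC_\kappa\times M$, with values in $T$, and consider
\begin{equation}\label{eq}
\dbar f=\sum_\kappa\beta_\kappa(f)\,(\phi_\kappa,f)^*\nu_\kappa .
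\end{equation}
A {\em solution} is an isomorphism class of stable maps $f$ with a frame $\phi_\kappa$ for each $\kappa$ with $\beta_\kappa(f)>0$, satisfying (\ref{eq}). Its pieces have the genus, area and marked points given by $G$, but they may be nodal. Its {\em weight} is $\prod|\Gamma_\kappa|^{-1}$, taken over those $\kappa$. Every piece of a solution has a frame, since otherwise the curve or the piece would be a point of $\Mbar$ missed by the cover. So solutions have no automorphisms.

\begin{lemma}\label{compact}
{\rm(a)} If $f_k\to f$ with $f$ smooth and stable, and each $f_k$ has a frame with $\rho\le\delta$, then $f$ is framable. Hence $\beta$ is continuous.

{\rm(b)} Any sequence of solutions, for a convergent sequence of small perturbations, has a subsequence converging to a solution.
\end{lemma}

\begin{proof}
Suppose we have finitely many sequences of isomorphisms $\phi_{\kappa,k}$ from the domain of $f_k$ onto convergent fibers of families $\cC_\kappa$. Suppose also that $f_k$ is within $\delta_0$ of $F_\kappa\phi_{\kappa,k}$, where $F_\kappa$ is continuous and is stable on the limiting fiber. Let $(\phi_\kappa):C\to\prod\cC_\kappa$ be a Gromov limit. We claim that each $\phi_\kappa$ is an isomorphism onto its fiber.

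A small ball in $\cC_\kappa$ meets a fiber in a disk with at most one marked point, an annulus or a node. So $\phi_\kappa$ can fail to be an isomorphism only by contracting a tree of spheres that contains an unstable sphere $E$. Since the limit is stable, some $\phi_{\kappa'}$ is non-constant on $E$, and it maps $E$ onto an unstable component. Then $F_{\kappa'}\phi_{\kappa'}$ has positive area on $E$ while $F_\kappa\phi_\kappa$ is constant there. These two maps are homotopic, so the claim follows.

For (a), apply the claim to the frames and to the family in which $f_k\to f$. The frames converge to an isomorphism $\phi$ with $\rho\le\delta$ and $f\phi^{-1}(q_i)\in H$, which is therefore a frame.

For (b), we may assume that the same charts occur for all $k$ and that the numbers $\beta_\kappa(f_k)$ converge. Apply the claim to each piece, after normalizing the families along the nodes that correspond to edges. The graphs $((\phi_{\kappa,k}),f_k)$ are holomorphic for a convergent sequence of tame structures on $\prod\cC_\kappa\times M$. By the claim, any further bubble is a $J$-holomorphic sphere in a ball of radius $\delta_0$, so there is none. Thus $f_k\to f$ with $f$ stable, and by (a) the equation passes to the limit.
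\end{proof}

Letting the perturbation tend to zero in this lemma, we see that for small $\nu=(\nu_\kappa)$ no solution has a frame with $\delta/2\le\rho\le\delta$ and $e\le\delta'$. We always take $\nu$ this small. Near any solution, each term of (\ref{beta}) is then either $0$ or $\chi(e/\delta')$.

A {\em branch} through a solution $f$ is a choice of frames, extending the given ones, for all the charts in which $f$ is framable. Its weight is $\prod|\Gamma_\kappa|^{-1}$, taken over all these charts. The weight of a nearby solution is the total weight of the branches containing it. On a branch the equation has the following form.
\begin{itemize}
\item[$(*)$] The right side of (\ref{eq}) at a point $p$ is a smooth function of $p$, regarded as a point in the total space of the family of domains, of $f(p)$, and of finitely many parameters: the points $f^{-1}(H_\kappa)$ and the numbers $e$. These parameters are $C^{l-1}$ functions of the domain and of the restriction of $f$, in $W^{l,p}$, to a compact set away from the nodes.
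\end{itemize}

\section{Limits}

We now show that limits of solutions of type $G$ are log maps, and we count their dimensions. In the next two lemmas $f_k\to f$ is a convergent sequence of solutions of type $G$. The perturbation may vary with $k$ as in Lemma \ref{compact}. If the target is $Z_\la$ we allow $\la=\la_k$ to vary and to tend to $0$.

\begin{lemma}\label{bloch}
After passing to a subsequence, on each component that $f$ maps into $S$ the normal coordinates of the $f_k$, multiplied by positive constants, converge away from the special points. With these sections $f$ is a log map satisfying {\rm(\ref{eq})}.
\end{lemma}

\begin{proof}
By (\ref{split}), a component not mapped into $S$ meets it in finitely many points, with normal coordinate $z^se^h$. In particular, if it lies in $Z_0$ then it lies in $X$ or in $Y$. Comparing winding numbers with those of $f_k$ shows that these points are nodes or contact points, and that the latter keep their multiplicities.

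Consider a component $E$ mapped into $S$. Let $x$ be the normal coordinate (for a piece in $Y$ near $V$, use $y$ and invert the resulting section), and put $u_k=\log|x\circ f_k|$. Let $\Phi_k=((\phi_{\kappa,k}),f_k)$ be the graph, and let $\theta_k=\theta_x-2\,\mathrm{Im}\sum\beta_\kappa(f_k)\nu_\kappa^\C$. The second equation of (\ref{split}) says that
\[
{*du_k}=\Phi_k^*\theta_k .
\]
The $2$-forms $d(\chi_x\theta_k)$ extend smoothly across $x=0$ and are uniformly bounded, and the graphs have bounded area. Stokes' theorem on the region $\{u_k\ge r\}$ therefore gives
\begin{equation}\label{flux}
\int_{\{u_k=r\}}|du_k|\ \le\ c
\end{equation}
for every regular value $r$ that $u_k$ takes near $E$. Here and below $c$ is independent of $k$. Moreover $d{*du_k}=\Phi_k^*d\theta_k$ converges, away from the nodes, to a $2$-form that is smooth on the normalization of $E$.

Take a coordinate disk in $E$ away from the special points and rescale it to unit size. There $\Delta u_k$ is bounded, so $u_k$ differs from the real part of a holomorphic function $P_k$ by a function bounded in $C^1$. Bloch's theorem \cite[Ch.~XII]{C} says that $P_k$ maps some subdomain $O$ bijectively onto a disk of radius $R=|P_k'(0)|/72$. On $O$ the function $u_k$ varies by at most $2R+c$. By (\ref{flux}) and the coarea formula,
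\[
\pi R^2=\int_O|d\,\mathrm{Re}\,P_k|^2\ \le\ 2\int_O|du_k|^2+c\ \le\ c\,(R+1).
\]
So $R$ is bounded, and so is $|du_k|$ at the center of the disk.

It follows that the sections $x\circ f_k$, scaled to have length one at a fixed point, are locally bounded above and below. A subsequence converges to a nowhere zero solution $x$ of (\ref{split}) off the special points. If $z$ is a coordinate at a special point, the same constants work, for large $k$, on each disk of radius $|z|/2$ about $z$. Hence $\big|d\log|x|\big|\le c/|z|$. Thus $|x|$ grows at most like a power of $1/|z|$, and $x$ is meromorphic.
\end{proof}

\begin{lemma}\label{nodes}
Suppose that $f$ maps every node, and no component, into $S$. If $\la_k\to0$ then $f$ has bipartite type once its nodes are numbered. In all other cases $f$ has type $G$.
\end{lemma}

\begin{proof}
A new node is the limit of annuli on which the normal coordinate of $f_k$ has no zeros. So the winding numbers of that coordinate around the two branches are opposite. If both branches lay in the same manifold $X$, $Y$ or $Z_\la$, both numbers would be positive. Hence a new node occurs only when $\la_k\to0$, and it joins $X$ to $Y$. Since $xy$ is constant on the annuli, the two contact orders are equal.
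\end{proof}

Divide the log solutions in a given fiber into countably many {\em strata}, according to the topology of the marked domain and the target, kind, exponents and homology class of each component. Sections on components of kind (b) are taken up to a constant factor. Let $g$ be the arithmetic genus and $n'$ the number of marked points and unpaired contact points, and put
\[
d=\langle c_1(T),f\rangle+(m-3)(1-g)+n' .
\]
This number is preserved in limits, because $T$ is a bundle on all of $M$.

\begin{prop}\label{dim}
For generic small $\nu$, every branch of every stratum is cut out transversally and has real dimension
\[
2\big(d-\#\{\text{nodes not in }S\}-\#\{\text{components in }S\}\big).
\]
For a generic path of perturbations the dimension is one more.
\end{prop}

\begin{proof}
Use one frame for the curve, or one for each piece, to identify the domain with a fiber of a Kuranishi family. This adds the points $q_i$ and the conditions $f(q_i)\in H$, whose contributions to the dimension cancel. The frame is an embedding and has $\beta_\kappa>0$. So every smooth $f^*T$-valued $(0,1)$-form on the normalization arises by varying the $\nu_\kappa$; at a node, the two branches are varied independently by the coefficients of $d\bar z$ and $d\bar w$. The universal linearization is therefore onto. By $(*)$ the Sard--Smale theorem applies for large $l$, and the parameters contribute only operators of finite rank.

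Now count complex dimensions. If there are $N$ nodes, the domain contributes $3g-3+n'-N$ and the components contribute $\langle c_1(T),f\rangle+m(1-g+N)$. The sum is $d+(m-1)N$. A node in $S$ imposes $m-1$ conditions and any other node imposes $m$. Each component in $S$ loses one more dimension because its section can be rescaled.
\end{proof}

\section{GW and TW Invariants}

The invariants record the domain of a curve, the images of its marked points, and its homology class in the complement of the divisor. We begin with the last of these, following \cite{IP1,FZ2}.

Let $\hat X$ be obtained from $X$ by replacing the divisor $V$ with its normal circle bundle. For multiplicities $s=(s_1,\dots,s_\ell)$ and points $p\in V^\ell$, consider the integral $2$-chains in $\hat X$ whose boundary is $-\sum s_i\cdot(\text{circle over }p_i)$, modulo boundaries. As $p$ varies these classes form a covering space of $V^\ell$ with countable fibers. Let $\cH_X^V$ be the union of these spaces over all $s$. A log map of kind (a) defines a point $[f]\in\cH_X^V$. If $V$ is empty then $\cH^V_X=H_2(X;\mathbb Z)$.

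For $\la>0$ identify $Z_\la$ with the fixed manifold $Z$ by the coordinates $(v,x/|x|,t)$ on the neck. Then $\hat Z$ is the union of $\hat X$ and $\hat Y$ along the circle bundle of $V$. If two chains in $\hat X$ and $\hat Y$ have the same contact data along $V$, their sum defines a point of $\cH_Z^{U,W}$. In this way a map of bipartite type also has a class $[f]\in\cH_Z^{U,W}$.

\begin{lemma}\label{rim}
Let $f_k\to f$ be as in Lemma \ref{bloch}, with one vertex, and with $\la_k>0$ if the target varies. Then a subsequence of $[f_k]$ converges. If $f$ is as in Lemma \ref{nodes}, then $[f_k]\to[f]$.
\end{lemma}

\begin{proof}
Remove small neighborhoods of the special points of the limit. On what remains, the lifts of the $f_k$ to $\hat X$, $\hat Y$ or $\hat Z$ converge uniformly by Lemma \ref{bloch}. Each removed disk or annulus is mapped into a fixed set which is a ball or the product of a ball and a circle. Such a set has no second homology, so the class does not depend on how these parts are filled in.
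\end{proof}

Let $\cM_G$ be the space of solutions of type $G$. It is oriented in the usual way, by deforming the linearization to a complex linear operator \cite[App.~A]{MS}. For one vertex there is an evaluation map
\[
\ev:\cM_G\to Q_G=\Mbar_{g,n+\ell}\times X^n\times\cH_X^V .
\]
Here $\Mbar_{g,k}$ is the coarse Deligne--Mumford space; it is a point if $g=0$ and $k<3$, and $\Mbar_{1,0}=\Mbar_{1,1}$. For a bipartite graph with vertices $G_1,\dots,G_r$, let $Q_G\subset\prod Q_{G_j}$ be the set where paired points have the same image in $V$. Write $\Delta^!$ for the intersection map from the homology of the product to that of $Q_G$.

\begin{prop}\label{inv}
For generic small $\nu$, the weighted space $\cM_G$ defines a class $GW_G\in H_*(Q_G;\mathbb Q)$. It does not depend on the system or on $\nu$, and it is unchanged by deformations of $\omega$ and the split structure. For a bipartite graph,
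\begin{equation}\label{product}
GW_G=\Delta^!\,(GW_{G_1}\times\dots\times GW_{G_r}).
\end{equation}
\end{prop}

\begin{proof}
Replace each Deligne--Mumford space by a regular neighborhood in a projective embedding, so that $Q_G$ is a manifold. By Lemmas \ref{compact} and \ref{rim} the image of $\ev$ is relatively compact. By Section 3, its limit set is covered by the lifts to $Q_G$ of countably many strata of dimension at most $2d-2$. So $\ev$ is a pseudocycle with weights, and the usual argument \cite[\S6.5]{MS} applies as follows.

Let $\Lambda$ be a locally finite smooth cycle of codimension $2d$, transverse to all these strata. Then $\ev^{-1}(\Lambda)$ is finite, and we count it with signs and weights. If $\Lambda$ bounds a transverse chain, the preimage of the chain is a compact oriented branched $1$-manifold with weights. The signed weights of the boundary points of such a manifold add up to zero \cite[\S5]{Sa}. So the count depends only on the class of $\Lambda$, and it defines $GW_G$ by Poincar\'e duality. As for any pseudocycle, this construction commutes with smooth maps, products and transverse intersections.

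The same argument for a generic path shows that $GW_G$ is independent of $\nu$. The union of two systems is a system, and extending a small $\nu$ by zero changes no count, so $GW_G$ is independent of the system. For a path of structures, make the charts on the parametrized space $\Mbar$, treating the path parameter as one more coordinate of $b$, and argue in the same way.

Finally, for a bipartite graph choose a system consisting of one system for each vertex. Then $\cM_G$ is the transverse preimage of $Q_G$ in $\prod\cM_{G_j}$, with the product weights. This gives (\ref{product}).
\end{proof}

The relative invariant $GW_X^V$ is the formal sum of the $GW_G$ over the graphs with one vertex and target $(X,V)$. For $V$ empty it is the absolute invariant. Disconnected curves are counted by
\[
TW_X^V=\exp GW_X^V=\sum_r\frac1{r!}\sum GW_{G_1}\times\dots\times GW_{G_r},
\]
where the inner sum includes all ways of distributing the labeled points among the components. Taking the union of the domains and the sum of the chains, we regard $TW_X^V$ as a formal sum of classes in the spaces $\widetilde\cM\times X^n\times\cH_X^V$, where $\widetilde\cM$ is the space of possibly disconnected curves. The components of these spaces record the Euler characteristic and the homology class, so we omit the formal variables that do this in \cite{IP2}.

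\begin{rem}\label{agree}
Ionel and Parker carry out their constructions assuming that all domains are stable and have no automorphisms, and for the general case they prescribe stabilizing as in \cite{LT} and passing to covers; see \cite[Remark 3.4]{IP2}. Section 2 implements that prescription. Nothing above changes if we add to (\ref{eq}) a small Ruan--Tian term $\nu_0$ with values in $T$, pulled back from the universal stable curve. Under their assumption a generic $\nu_0$ already gives Proposition \ref{dim}, so we may take all $\nu_\kappa=0$. The pair $(J,\nu_0)$ is $V$-compatible in their sense, because the normal equation in (\ref{split}) is complex linear. Our count is then their count of $V$-regular $(J,\nu_0)$-holomorphic maps.
\end{rem}

\section{Gluing}

We need to glue only isolated transverse solutions of bipartite type. The one estimate required is a form of the Calder\'on--Zygmund inequality. Give the annulus $A_\mu=\{zw=\mu:\ |z|,|w|\le1\}$ the metric induced from $\C^2$, and let $E_\mu$ be the part where $|z|\ge\frac12$ or $|w|\ge\frac12$. Let $|\xi|_{1-2/p}$ denote the H\"older seminorm for the distance in $\C^2$.

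\begin{lemma}\label{neck}
For $p>2$ there is a constant $c_p$ such that for $0<|\mu|<\frac1{16}$ and all $\xi\in W^{1,p}(A_\mu,\C^m)$,
\[
\|d\xi\|_{L^p}+|\xi|_{1-2/p}\ \le\ c_p\big(\|\dbar\xi\|_{L^p}+\|d\xi\|_{L^p(E_\mu)}\big).
\]
\end{lemma}

\begin{proof}
The means of $\xi$ on the two boundary circles differ by $\frac1{2\pi i}\int\dbar\xi\wedge dz/z$, and $dz/z=-dw/w$ is uniformly bounded in $L^q$ for each $q<2$. So after subtracting a constant, $\xi$ is bounded on $E_\mu$ by a multiple of the right side. Multiplying by a cutoff function, we may assume that $\xi$ vanishes near the boundary.

Split $\dbar\xi$ into its parts on $|z|\ge|w|$ and on $|z|<|w|$. Let $g_1(z)$ and $g_2(w)$ be their Cauchy transforms in the $z$-plane and the $w$-plane. Then $\xi-g_1(z)-g_2(w)$ is a bounded holomorphic function on $\{zw=\mu\}\cong\C^*$, hence constant. The Calder\'on--Zygmund and Morrey inequalities in the plane bound $\|dg_i\|_{L^p}$ and $|g_i|_{1-2/p}$ by a multiple of $\|\dbar\xi\|_{L^p}$. The metric of $A_\mu$ is conformal to, and larger than, the metric of either plane. Since $p>2$, passing to it can only decrease these norms.
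\end{proof}

Let $Q=\Mbar_{g,n'}\times\cZ^n\times\cH_Z^{U,W}$. Maps to $Z_\la$ with $\la>0$ evaluate in $Q$. So do maps of bipartite type, through the map
\[
\gl:Q_G\to Q
\]
which joins and stabilizes the domains, includes $X$ and $Y$ in $\cZ$, and adds the chains. Fix a system of charts for whole curves in $\cZ$, and a cycle $\Lambda$ in $Q$.

\begin{theorem}\label{glue}
Let $f$ be a solution of bipartite type which is an isolated transverse solution of {\rm(\ref{eq})} together with the constraint $\ev\in\Lambda$. Fix a branch through $f$. For small $\la>0$ this branch contains $|s|$ constrained solutions in $Z_\la$ which converge to $f$ as $\la\to0$. They are transverse and have the same sign as $f$. Any sequence of constrained solutions in $Z_{\la_k}$, $\la_k>0$, with smooth domains, which lies on this branch and converges to $f$, consists of these for large $k$.
\end{theorem}

\begin{proof}
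Use one frame to mark the points $q_i$, and add the conditions $f(q_i)\in H$ to the constraints. We may then treat the domain $C$ as a stable curve varying in its Kuranishi family.

\medskip\noindent{\em Step 1: Coordinates.}
Near the image of a node choose coordinates $v$ on $V$ with $J_V(0)=i$, and a trivialization of $L$ whose connection form vanishes at $0$. In coordinates $z$ and $w$ on the two branches, $f$ has the form
\begin{equation}\label{form}
(v,\ z^se^h,\ a\,w^se^{-h}),\qquad a\ne0,
\end{equation}
where $u=(v,h)$ is continuous on $A_0$ and vanishes at the node. For any map $u:A_\tau\to\C^m$ near $0$, formula (\ref{form}) defines a map to $Z_\la$ with $\la=a\tau^s$. By (\ref{split}) the equation for this map is
\begin{equation}\label{neckeq}
\dbar u+B(v)\,du=\nu,
\end{equation}
where $B$ is smooth and independent of $h$, with $B(0)=0$. By $(*)$, the coefficients of $\nu$ are smooth functions of $z$, $w$, $u$ and the parameters. Rescale $z$ and $w$ so that the disks of radius $2$ avoid the marked points and the compact set in $(*)$, and so that $|B(v)|<1/(2c_p)$ near their images for $p=3,4$.

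The Kuranishi family consists of curves $C_{b,\mu}$. They are obtained from complex structures $j_b$ on the normalization of $C$, fixed on these disks and near the marked points, by plumbing $zw=\mu_i$ at the $i$th node. We want to vary $\mu$ without changing the necks. For small $c\in\C^\ell$ let $\Theta_c$ be a diffeomorphism of the normalization, smooth in $c$ with $\Theta_0$ the identity, which is $z\mapsto e^{c_i}z$ on the $i$th disk $|z|\le1$ and the identity outside the disks $|z|\le2$. Let $\Sigma_\tau$ be the surface obtained from $C$ by replacing the $i$th copy of $A_0$ with $A_{\tau_i}$. Then $\Theta_c^*j_b$ defines a complex structure on $\Sigma_\tau$, and the resulting curve is $C_{b,e^c\tau}$.

For each $\la>0$ there are exactly $|s|$ vectors $\tau$ with
\begin{equation}\label{roots}
a_i\tau_i^{s_i}=\la\qquad(i=1,\dots,\ell).
\end{equation}
We regard $\la$ as part of $\tau$. Define $f_\tau:\Sigma_\tau\to Z_\la$ to be $(f,\la)$ off the necks. On each neck define it by (\ref{form}) and the function $\chi(2|w|)\,u(z,0)+\chi(2|z|)\,u(0,w)$. Parametrize nearby log maps by sections $\xi$ of $f_\tau^*T$, using an exponential map which is $u+\xi$ on the necks and is independent of $\tau$ elsewhere. Project forms to the $(0,1)$-forms with values in $f_\tau^*T$. The equation and the constraints then take the form $\cF_\tau(b,c,\xi)=0$. This includes $\tau=0$, where $\xi$ is required to be continuous at the nodes. Let $D_\tau$ be the derivative of $\cF_\tau$ at $0$.

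Choose a cutoff function $\zeta$ which vanishes on the necks and equals $1$ on the compact set in $(*)$. For sections and forms use the norms
\[
\|\xi\|=\|\xi\|_{L^\infty}+\|\nabla\xi\|_{L^3}+\|\zeta\xi\|_{W^{2,3}},\qquad
\|\eta\|=\|\eta\|_{L^3}+\|\zeta\eta\|_{W^{1,3}} .
\]
The terms with $\zeta$ serve only to make the parameters in $(*)$ continuously differentiable. The equation is affine in $\nabla\xi$ with uniformly smooth coefficients. So $\cF_\tau$ is $C^1$, and its derivative is continuous at $0$ uniformly as $\tau\to0$. Also $\cF_\tau(0)\to0$, since this term is uniformly bounded and tends to zero smoothly away from the nodes.

\medskip\noindent{\em Step 2: $D_0$ is invertible and has the sign of $f$.}
For a variation of $f$ among maps of type $G$, only the $V$-component of $\xi$ need be continuous at the nodes; the $h$-component may jump. Composing with $\Theta_c^{-1}$ removes $c$ from the complex structure and creates the jump $-s_ic_i$ at the $i$th node. This identifies the domain of $D_0$ with the domain of the linearization for maps of type $G$. It identifies the two operators, since the equation is invariant under diffeomorphisms. It preserves signs, since $c\mapsto(-s_ic_i)$ is a complex linear isomorphism.

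\medskip\noindent{\em Step 3: Existence.}
We claim that $D_\tau^{-1}$ exists and is bounded as $\tau\to0$. The index is zero by Riemann--Roch. So if the claim fails there are $\tau_k\to0$ and unit vectors $(b_k,c_k,\xi_k)$ whose images tend to zero. By Lemma \ref{neck} the $\xi_k$ are equicontinuous. A subsequence therefore converges, uniformly and weakly, to a limit which is continuous at the nodes and lies in $\ker D_0=0$. Thus $b_k$, $c_k$ and $\|\xi_k\|_{L^\infty}$ tend to zero, and so do the terms of order zero and of finite rank in the image. Hence the principal part of $D_{\tau_k}\xi_k$ tends to zero. Interior elliptic estimates now give $\xi_k\to0$ in norm away from the nodes. Lemma \ref{neck} gives the same on the necks, where the term $B\,d\xi_k$ is absorbed in the left side. This is a contradiction.

By the inverse function theorem, $\cF_\tau$ has exactly one zero in a ball of radius independent of $\tau$. This zero is transverse and tends to $0$ with $\tau$. Different roots of (\ref{roots}) give different values of $\mu=e^c\tau$, because $c$ is small. We obtain $|s|$ solutions.

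\medskip\noindent{\em Step 4: Signs.}
We may assume that $D_0$ has sign $+1$; otherwise add complex conjugation on a copy of $\C$ to every $D_\tau$. Let $L_\tau$ be the Cauchy--Riemann operator on $f_\tau^*T$ given by a fixed complex connection on $T$, extended by zero on the finite-dimensional summands. Since the sign is $+1$, there is a path $K_t$ of finite rank operators, with $K_0=0$ and $K_1$ complex linear, such that
\[
(1-t)D_0+tL_0+K_t
\]
is invertible for $0\le t\le1$. By approximation we may assume that $K_t$ ignores a neighborhood of the nodes and has values supported outside it. Then $K_t$ also acts on $\Sigma_\tau$. The argument of Step 3 applies uniformly in $t$ and shows that $(1-t)D_\tau+tL_\tau+K_t$ is invertible for small $\tau$. So $D_\tau$ has sign $+1$, and so does the derivative at the nearby zero.

\medskip\noindent{\em Step 5: Uniqueness.}
Let $f_k:C_{b_k,\mu_k}\to Z_{\la_k}$ be constrained solutions converging to $f$. On a neck, $x\circ f_k$ has no zeros and has winding number $s$. So it equals $z^se^{h_k}$, where $h_k\to h$ away from the node on the $z$ side. Write $\la_k=a\mu_k^se^{\sigma_k}$. Then $y\circ f_k=aw^se^{-(h_k-\sigma_k)}$, and for the right choice of the logarithm $\sigma_k$ we have $h_k-\sigma_k\to h$ away from the node on the $w$ side.

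Thus $u_k=(v_k,h_k)$ has bounded derivative on $E_{\mu_k}$, and it solves (\ref{neckeq}) with bounded right side. By Lemma \ref{neck} with $p=4$, the $u_k$ are equicontinuous and the $du_k$ are bounded in $L^4$. Since $h$ is continuous at the node, equicontinuity forces $\sigma_k\to0$ and $u_k\to u$ uniformly. Put $c_k=-\sigma_k/s$ and $\tau_k=e^{-c_k}\mu_k$. Then $\tau_k$ satisfies (\ref{roots}) and $f_k$ is a zero $(b_k,c_k,\xi_k)$ of $\cF_{\tau_k}$. The $\xi_k$ tend to zero uniformly, and smoothly away from the nodes, with derivatives bounded in $L^4$. By H\"older's inequality $\|\xi_k\|\to0$. So for large $k$ this is the zero found in Step 3.
\end{proof}

\section{Convolutions and the Sum Formula}

The sum formula now follows by counting. We first recall the operation that appears in it.

\begin{defn}
Let $P$ and $P'$ be formal sums of classes in the spaces $\widetilde\cM\times X^n\times\cH_X^{U,V}$ and $\widetilde\cM\times Y^n\times\cH_Y^{V,W}$. Let $P_s$ and $P'_s$ be their parts with multiplicities $s=(s_1,\dots,s_\ell)$ along $V$. Their {\em convolution} is
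\[
P*P'=\sum\frac{|s|}{\ell!}\ \gl_*\,\Delta^!(P_s\times P'_s),
\]
summed over all $s$ and all ways of dividing the other labeled points between the two sides. It is a formal sum of classes in the spaces $\widetilde\cM\times Z_0^n\times\cH_Z^{U,W}$.
\end{defn}

\begin{theorem}\label{sum}
$\pi_*TW_Z^{U,W}=TW_X^{U,V}*TW_Y^{V,W}$.
\end{theorem}

\begin{proof}
Fix a genus, an area, marked points and contact data along $U\cup W$, and choose a system for whole curves in $\cZ$. It is a system for each $Z_\la$ and for each bipartite graph with these totals. Only finitely many such graphs have solutions. Indeed, each solution is homotopic to one of the maps $F_\kappa|_{C_b}$, so there are finitely many possibilities for its domain and for the homology classes of its components. Choose $\la_k\downarrow0$, choose $\nu$ generic for $Z_0$ and for all $Z_{\la_k}$, and let $\Lambda\subset Q$ be a cycle of codimension $2d$ transverse to all strata.

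Take any sequence of constrained solutions in $Z_{\la_k}$ with $k\to\infty$. By Lemmas \ref{compact}, \ref{bloch} and \ref{rim}, a subsequence converges to a constrained log solution in $Z_0$. Its stratum meets $\Lambda$, so by Proposition \ref{dim} it has no node off $S$ and no component in $S$. By Lemma \ref{nodes} it has bipartite type, after its nodes are numbered in any of $\ell!$ ways. There are finitely many such limits. Theorem \ref{glue} therefore shows that, for large $k$, the constrained solutions in $Z_{\la_k}$ are exactly those obtained by gluing, and that each limit contributes $|s|$ times its signed weight.

By Proposition \ref{inv} the count in $Z_{\la_k}$ is the intersection of $\Lambda$ with $\pi_*GW_Z^{U,W}$. Since $\Lambda$ was arbitrary, (\ref{product}) gives
\[
\pi_*GW_Z^{U,W}=\sum_{G\text{ bipartite}}\frac{|s|}{\ell!}\ \gl_*\,\Delta^!(GW_{G_1}\times\dots\times GW_{G_r}).
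\]
Forgetting the numbering of the edges replaces $1/\ell!$ by $1/|\mathrm{Aut}\,G|$. Exponentiating then gives $\pi_*TW_Z^{U,W}$ as the same sum over graphs that need not be connected. Expanding $TW_X^{U,V}*TW_Y^{V,W}$ gives this sum as well.
\end{proof}

A constraint $\alpha$ {\em separates} as $(\alpha_X,\alpha_Y)$ if there is a class $\alpha_0\in H^*(Z_0^n)$ which pulls back to $\alpha$ on $Z^n$ and to $(\alpha_X,\alpha_Y)$ on $(X\sqcup Y)^n$. Evaluating Theorem \ref{sum} on $\alpha_0$ gives (\ref{main2}) without the factor $S_V$.

\section{The $S$-matrix}

It remains to show that this factor is the identity. We use an idempotence argument familiar from topological field theory; compare \cite{BP}.

Let $\F=\mathbb P(L\oplus\C)$, relative to its zero and infinity sections, with $J=J_V\oplus i$ everywhere. Let $TW_\F$ be its invariant pushed forward along $\F^n\to V^n$, so that constraints are pulled back from $V$. The sum of two copies of $\F$ is a deformation of $\F$, compatibly with the projections to $V$. So such classes can be convolved with each other, and they act in the same way on classes for $X$ and $Y$. By definition $S_V$ is the inverse of $TW_\F$ under convolution.

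The covers $z\mapsto z^s$ of the fibers, with their two contact points, form a copy $V_s$ of $V$. Put $\I=\exp\sum_{s\ge1}\frac1s[V_s]$. Attaching such covers changes neither the stabilized domain nor the chain. The factors $1/s$ cancel $|s|$, and the $\ell!$ ways of matching the contact points cancel $1/\ell!$. Hence $\I$ acts as the identity on classes symmetric in the labeled points, as all of ours are.

\begin{prop}
$TW_\F=\I$, and therefore $S_V=\I$.
\end{prop}

\begin{proof}
Let $\hbar>0$ be a lower bound for the area of a non-constant closed $J_V$-holomorphic curve. Define the {\em size} of a connected term of genus $g$ with $n'$ labeled points to be
\[
2g-2+n'+\frac3\hbar\,(\text{area of the projection to }V).
\]
Size is additive under disjoint union and convolution. Letting $\nu\to0$ shows that the class of a non-zero term is represented by a stable $J$-holomorphic map. If its projection is non-constant, the size is at least $1$. If it lies in a fiber, the size is again at least $1$, unless $g=0$ and the only labeled points are one contact point on each section.

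In this last case let $s$ be the degree, and consider any limit of solutions as $\nu\to0$. By Lemma \ref{bloch} each non-constant component has a special point on each section, while constant components have at least three special points. A tree of such spheres with only two marked points is a chain of non-constant spheres with all its nodes in $S$. By Lemma \ref{nodes} it is a single sphere, so it lies in $V_s$. These maps are transverse, because $f^*T$ is trivial and the linearization is triangular with standard $\dbar$ operators on the diagonal. So we may compute this term with $\nu=0$. Each map has $s$ automorphisms, so its framings have total weight $1/s$, and the term is $\frac1s[V_s]$.

Thus $TW_\F=\I+R$, where every term of $R$ has size at least $1$. Theorem \ref{sum} gives $TW_\F=TW_\F*TW_\F$, that is, $R=-R*R$. So the terms of $R$ have size at least $2$, then at least $4$, and so on. Hence $R=0$.
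\end{proof}

Together with Theorem \ref{sum}, this proves the Symplectic Sum Theorem.

\begin{thebibliography}{KLR}\small
\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, {\em Geometry of Algebraic Curves II}, Springer, 2011.
\bibitem[AF]{AF} D. Abramovich and B. Fantechi, {\em Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa 16 (2016).
\bibitem[BP]{BP} J. Bryan and R. Pandharipande, {\em The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem[C]{C} J. B. Conway, {\em Functions of One Complex Variable}, 2nd ed., Springer, 1978.
\bibitem[FO]{FO} K. Fukaya and K. Ono, {\em Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999).
\bibitem[FT1]{FT1} M. Farajzadeh-Tehrani, {\em Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification}, arXiv:1710.00224.
\bibitem[FT2]{FT2} M. Farajzadeh-Tehrani, {\em Deformation theory of log pseudo-holomorphic curves and logarithmic Ruan--Tian perturbations}, arXiv:1910.05201.
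\bibitem[FT3]{FT3} M. Farajzadeh-Tehrani, {\em Limits of stable maps in a semi-stable degeneration}, arXiv:1710.00599.
\bibitem[FZ1]{FZ1} M. F. Tehrani and A. Zinger, {\em On symplectic sum formulas in Gromov--Witten theory}, arXiv:1404.1898.
\bibitem[FZ2]{FZ2} M. F. Tehrani and A. Zinger, {\em On the rim tori refinement of relative Gromov--Witten invariants}, arXiv:1412.8204; {\em On the refined symplectic sum formula for Gromov--Witten invariants}, arXiv:1412.8205.
\bibitem[G]{G} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[IP1]{IP1} E.-N. Ionel and T. H. Parker, {\em Relative Gromov--Witten invariants}, Ann. of Math. 157 (2003).
\bibitem[IP2]{IP2} E.-N. Ionel and T. H. Parker, {\em The symplectic sum formula for Gromov--Witten invariants}, arXiv:math/0010217; Ann. of Math. 159 (2004).
\bibitem[IP3]{IP3} E.-N. Ionel and T. H. Parker, {\em Corrigendum: The symplectic sum formula for Gromov--Witten invariants}, arXiv:1510.06943.
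\bibitem[IS]{IS} S. Ivashkovich and V. Shevchishin, {\em Gromov compactness theorem for $J$-complex curves with boundary}, Internat. Math. Res. Notices (2000).
\bibitem[KLR]{KLR} B. Kim, H. Lho and H. Ruddat, {\em The degeneration formula for stable log maps}, Manuscripta Math. 170 (2023).
\bibitem[L]{L} J. Li, {\em A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[LR]{LR} A.-M. Li and Y. Ruan, {\em Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).
\bibitem[LT]{LT} J. Li and G. Tian, {\em Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, arXiv:alg-geom/9608032.
\bibitem[MS]{MS} D. McDuff and D. Salamon, {\em $J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[P]{P} B. Parker, {\em Tropical gluing formulae for Gromov--Witten invariants}, arXiv:1703.05433.
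\bibitem[Sa]{Sa} D. Salamon, {\em Lectures on Floer homology}, in Symplectic Geometry and Topology, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999.
\bibitem[Si]{Si} J.-C. Sikorav, {\em The gluing construction for normally generic $J$-holomorphic curves}, arXiv:math/0102004.
\bibitem[X]{X} G. Xu, {\em Reduced Gromov--Witten invariants without ghost bubble censorship}, arXiv:2604.13209.
\end{thebibliography}

\end{document}
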